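\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pa}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Minimal cycles in circle bundles over complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53C42 Secondary: 49Q15, 53C65}

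\keywords{minimal cycles, Berger metrics, rectifiable sections, Crofton formulas}


\begin{abstract}
For every Berger metric on the circle bundle $\R\Pa^{2N-1}\to\C\Pa^{N-1}$,
and in every dimension, the cycles of least mass in the nonzero mod-2
homology class are real projective subspaces. Unless the metric is round,
they form a single orbit of $U(N)$. This answers a question of Gil-Medrano
and proves a conjecture of Wheeler.
\end{abstract}
\maketitle

\section{Introduction}

Let $M=\R\Pa^{2N-1}$, $N\geq2$. The Hopf map makes $M$ a circle bundle over
$\C\Pa^{N-1}$ whose Euler class is twice a generator. Multiplying the round
metric by $\mu>0$ along the fibers gives the Berger metric $g_\mu$. For
$1\leq k\leq2N-2$, the group $H_k(M;\Z/2\Z)$ has one nonzero class, which
contains the projective space $\Pa(V)$ of every real subspace $V\subset\C^N$
of dimension $k+1$. We will find all the cycles of least mass in this class.
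For $\mu\neq1$ they are exactly the unitary images of $\Pa(V_0)$, where
\begin{equation}\label{eq:V0}
V_0=\C^c\oplus\R^{k+1-2c},\qquad
c=\begin{cases}\lfloor(k+1)/2\rfloor&\text{if }\mu<1,\\
\max\{0,k+1-N\}&\text{if }\mu>1.\end{cases}
\end{equation}

For the round metric, the minimizers are all the $\Pa(V)$, by the theorem of
Berger and Fomenko \cite{Berger,Fomenko,Le}. Gil-Medrano \cite{GM}, following
her work with Borrelli \cite{BG}, treated projective planes in the Berger
metrics on $\R\Pa^3$, and asked what happens in higher dimensions \cite{MP}.
Wheeler \cite{W} showed that most $\Pa(V)$ are not even minimal when
$\mu\neq1$, and that $\Pa(V_0)$ has the least volume among them. By comparison
with the round metric, he proved that it minimizes among all cycles when $V_0$
is complex or totally real. The remaining cases, $\mu<1$ with $k$ even and
$\mu>1$ with $k\geq N$, are his Conjecture 7.1; the only one he records as
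known is $N=k=2$. We prove all of them.

The example to keep in mind is $\Pa(\C^c\oplus\R)$. It is a section of the
bundle over $\C\Pa^c\setminus\C\Pa^{c-1}$, it has index two around
$\C\Pa^{c-1}$, and it contains the fibers over $\C\Pa^{c-1}$. For $c=1$ it is
the Pontryagin cycle of \cite{BG}. Our setting resembles that of the
study of such sections by Chac\'on and Johnson \cite{CJ}. They
regard a section with singular fibers of even index as a cycle mod 2. A cycle
in our class has to meet every projective subspace of complementary dimension,
just as a section meets every fiber. We stretch the metric, and
work with the whole resulting family of volume functionals. We will find
ways of counting intersections which are sharp for combinations of stretched
functionals, and then solve an equation in the stretching parameter to isolate
the volume of $g_\mu$. No theorem of \cite{CJ} is needed.

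Counting intersections is the classical method in the round case \cite{Le},
and Wheeler suggests a kinematic formula with weights as one route to his
conjecture \cite[Section 7]{W}. That averages over $U(N)$ tend to be
polynomial in the squared cosines of the K\"ahler angles is known from the work
of Tasaki \cite{Tasaki} and of Bernig and Fu \cite{BF}; we prove the instances
that we use. What is new here is the choice of weights, their positivity, and
the pointwise inequalities that make them sharp.

\section{Minimal cycles}

Write $\ip{\cdot}{\cdot}$ for the real inner product on $\C^N$, $J$ for
multiplication by $i$, and $\omega(u,v)=\ip{Ju}{v}$. A point of $M$ is a unit
vector $x$, up to sign, and its tangent space is
\[
x^\perp=\R\xi\oplus(\C x)^\perp,\qquad\xi=Jx.
\]
The second summand is the horizontal space, and $\R\xi$ is the kernel of
$\omega$ on $x^\perp$. With $\eta=\ip{\xi}{\cdot}$, the Berger metric is
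$g_\mu=g_1+(\mu-1)\eta\otimes\eta$. Lengths, orthogonality and the Hausdorff
measure $\Ha^k$ refer to $g_1$ unless we say otherwise.

For a $k$-plane $\tau\subset x^\perp$, let $n$ be its orthogonal complement in
$x^\perp$, which has dimension $p:=2N-1-k$. Let $a$ and $b$ be the lengths of
the projections of $\xi$ to $\tau$ and to $n$, so that $a^2+b^2=1$. The
$g_\mu$-volume of a $k$-rectifiable set $K$ is
\[
\V_\mu(K)=\int_K\Delta_\mu(T_xK)\,d\Ha^k,\qquad
\Delta_\mu(\tau):=\sqrt{\mu a^2+b^2}.
\]
A \emph{cycle} is a rectifiable flat $k$-chain mod 2 without boundary
\cite{Fleming}, \cite[4.2.26]{GMT}. Its mass is the volume of the rectifiable
set which carries it. Let $v_k$ be the round volume of $\R\Pa^k$.

\begin{thm}[{\cite[Theorem 1.2]{W}}]\label{thm:linear}
Let $\mu\neq1$. Among the real subspaces $V\subset\C^N$ of dimension $k+1$,
the volume $\V_\mu(\Pa(V))$ is least exactly on the $U(N)$-orbit of $V_0$.
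\end{thm}

Let $\G$ be the Grassmannian of real subspaces $W\subset\C^N$ of codimension
$k$, and let $dW$ be its $O(2N)$-invariant probability measure.

\begin{defn}
A Borel measure $\m$ on $\G$ has \emph{density} $D$, a function on the tangent
$k$-planes of $M$, if for every $k$-rectifiable set $K$
\[
\int_\G\#\bigl(K\cap\Pa(W)\bigr)\,d\m(W)=\int_KD(T_xK)\,d\Ha^k.
\]
The measure is \emph{sharp} for $g_\mu$ if
\begin{enumerate}
\item it has the same null sets as $dW$;
\item $D\leq\Delta_\mu$ on all tangent $k$-planes;
\item $D=\Delta_\mu$ on the tangent planes of $\Pa(V_0)$.
\end{enumerate}
\end{defn}

We need two standard formulas for densities. Each comes from applying the
coarea formula to the two projections of an incidence set. First, if
$\rho\geq0$, then $\rho\,dW$ has density
\begin{equation}\label{eq:crofton}
D(\tau)=C\int|\ip{n}{\sigma}|\,\rho(\R x\oplus\sigma)\,d\sigma .
\end{equation}
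Here $\sigma$ runs over the $p$-planes in $x^\perp$ with the invariant measure,
planes are identified with unit multivectors, and $C>0$ depends only on $N$ and
$k$; see \cite{AF}. In particular $v_k\,dW$ has density 1. Second, let
$F:\C^N\to\R^k$ be a random real-linear map with a nondegenerate Gaussian law,
and let $f_x$ be the probability density of $F(x)$. The Kac--Rice formula
\cite[Chapter 6]{AW} says that the law of $\ker F$ has density
\begin{equation}\label{eq:rice}
D(\tau)=f_x(0)\,\E\bigl[\,|\det F|_\tau|\;\big|\;F(x)=0\,\bigr].
\end{equation}

\begin{prop}\label{pro:sharp}
Let $\mu\neq1$. If there is a sharp measure for $g_\mu$, then the cycles of
least mass in the nonzero class are exactly the unitary images of $\Pa(V_0)$.
\end{prop}

\begin{proof}
The class contains a cycle of least mass \cite{Fleming}. Let $T$ be any such
cycle. Its varifold is stationary, so by the monotonicity formula
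\cite[\S17]{Simon} its support $K$ is a compact rectifiable set whose volume is
the mass of $T$. The set $K$ meets every $\Pa(W)$, $W\in\G$. Indeed,
$M\setminus\Pa(W)$ deformation retracts to $\Pa(W^\perp)=\R\Pa^{k-1}$, so any
$k$-cycle in it is null-homologous. On the other hand, almost every $\Pa(W)$
meets $\Pa(V_0)$ exactly once. Hence
\begin{equation}\label{eq:chain}
\V_\mu(K)\geq\int_\G\#\bigl(K\cap\Pa(W)\bigr)\,d\m\geq\m(\G)
=\int_{\Pa(V_0)}D\,d\Ha^k=\V_\mu(\Pa(V_0)).
\end{equation}
Since $\Pa(V_0)$ is a competitor, equality holds throughout, and $\Pa(V_0)$ and
its unitary images are minimizers.

It also follows that $K$ meets $\Pa(W)$ exactly once for $\m$-almost every $W$,
and so for $dW$-almost every $W$. Thus $\V_1(K)=v_k$. The argument above,
applied to $g_1$ and $v_k\,dW$, shows that $v_k$ is the least round mass in the
class. So $T$ minimizes round mass as well. The cone in $\C^N$ over $K$ is then
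a stationary integral varifold with density one at its vertex, and by
monotonicity it is a linear subspace $V$. Theorem \ref{thm:linear} shows that
$V$ is a unitary image of $V_0$.
\end{proof}

\begin{rem}\label{rem:pure}
We always have $\Delta_\mu\geq\min\{1,\sqrt\mu\}$. Equality holds along
$\Pa(V_0)$ if $\mu>1$ and $k\leq N-1$, since then $a=0$, and if $\mu<1$ and $k$
is odd, since then $a=1$. In these cases a multiple of $dW$ is sharp; this is
the argument of \cite{W}. In the other cases $a$ takes all values in $[0,1]$
along $\Pa(V_0)$, so the density has to match a whole function of $a$.
\end{rem}

\section{Stretches}

We now construct sharp measures in the two remaining cases. For short fibers
they will favor those $\Pa(W)$ which are nearly unions of fibers, and for long
fibers those which are nearly horizontal.

\subsection{Short fibers}

Assume that $\mu<1$ and $k=2c$, so that $V_0=\C^c\oplus\R$. A standard complex
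Gaussian variable is normalized to have $\E|z|^2=1$. For $t\in[0,1)^c$, take
independent standard complex Gaussian vectors $u_j,u_j'\in\C^c$ and put
\[
w_j=\sqrt{t_j}\,Ju_j+\sqrt{1-t_j}\,u_j',\qquad
\Psi(t)=\E\,|{\det}_\R(u_1,w_1,\dots,u_c,w_c)|.
\]

\begin{prop}\label{pro:psi}
The function $\Psi$ is positive, and it is affine with positive slope in each
variable $t_j$. In particular it is a polynomial.
\end{prop}

\begin{proof}
Fix all the pairs except $(u_j,w_j)$. Let $\Theta$ be the volume which they
span, let $e_1,e_2$ be an orthonormal basis of the plane orthogonal to them,
and put $\varrho=\omega(e_1,e_2)$. The absolute determinant is
$\Theta\,|\det H|$, where $H_{i1}=\ip{e_i}{u_j}$ and $H_{i2}=\ip{e_i}{w_j}$.
These four entries have variance $1/2$, and their only nonzero correlations are
\[
\E H_{11}H_{22}=-\E H_{12}H_{21}=\tfrac12\varrho\sqrt{t_j}.
\]
So $H$ is the map $z\mapsto z_+z+z_-\bar z$ of $\C$, where $z_\pm$ are
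independent circular Gaussian variables with
$\E|z_\pm|^2=m_\pm:=(1\pm\varrho\sqrt{t_j})/2$. Then
$\det H=|z_+|^2-|z_-|^2$ is a difference of independent exponential variables,
and
\[
\E|\det H|=\frac{m_+^2+m_-^2}{m_++m_-}=\frac{1+\varrho^2t_j}{2}.
\]
Hence $2\Psi=\E\Theta+t_j\,\E(\Theta\varrho^2)$. Both coefficients are
positive, because the other pairs have a nondegenerate law.
\end{proof}

For $0<\nu\leq1$ put $\lambda=\sqrt{1-\nu}$. Let $F_1,F_2$ be $c\times N$
matrices with independent standard complex Gaussian entries, and define
$F:\C^N\to\C^c$ by
\[
F(v)=\sqrt{\tfrac{1+\lambda}{2}}\,F_1v+\sqrt{\tfrac{1-\lambda}{2}}\,
\overline{F_2v}.
\]
This is a nondegenerate Gaussian real-linear map. So the law $\m_\nu$ of
$\ker F$ has the same null sets as $dW$. Let $D_\nu$ be its density.

\begin{prop}\label{pro:short}
There are polynomials $P(\nu)$ and $Q(\nu)$, positive on $(0,1]$, such that
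\[
D_\nu\leq P(\nu)\,\Delta_\nu+(1-\nu)\,Q(\nu)\,\frac{b^2}{\Delta_\nu},
\]
with equality on the tangent planes of $\Pa(V_0)$.
\end{prop}

\begin{proof}
The $c$ components of $F$ are independent. Each component $f$ satisfies
\[
\E f(u)f(v)=0,\qquad\E f(u)\overline{f(v)}=\ip{u}{v}-i\lambda\,\omega(u,v).
\]
For $u\in x^\perp$ this gives $\E f(u)\overline{f(x)}=i\lambda\eta(u)$.
Conditioning on $f(x)=0$ therefore subtracts $\lambda^2\eta\otimes\eta$, and
the conditional covariance on $x^\perp$ is $g_\nu-i\lambda\omega$. Thus the
conditioning stretches the metric.

Choose a $g_\nu$-orthonormal basis of $\tau$ in which $\omega|_\tau$ is block
diagonal, with entries $\kappa_1\geq\dots\geq\kappa_c\geq0$. The images under
$F$ of the basis vectors have the law of the pairs $(u_j,w_j)$ with
$t_j=\lambda^2\kappa_j^2$. By \eqref{eq:rice},
\begin{equation}\label{eq:Dnu}
D_\nu(\tau)=\pi^{-c}\,\Delta_\nu(\tau)\,
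\Psi(\lambda^2\kappa_1^2,\dots,\lambda^2\kappa_c^2).
\end{equation}
Now $|\omega(u,v)|$ is at most the product of the lengths of the horizontal
parts of $u$ and $v$. Hence $\kappa_j\leq1$. Moreover $\tau$ contains a unit
vector $u$ with $\eta(u)=a$. Its horizontal part has length $b$ and its
$g_\nu$-length is $\Delta_\nu$, so $\kappa_c\leq b/\Delta_\nu$. By Proposition
\ref{pro:psi}, the last factor in \eqref{eq:Dnu} is at most
$\Psi(\lambda^2,\dots,\lambda^2,\lambda^2b^2/\Delta_\nu^2)$. This is affine in
its last variable, which gives the inequality and defines $P$ and $Q$.

Suppose that $\tau=V_0\cap x^\perp$ with $x\in V_0$. Then $\tau$ contains a
horizontal complex subspace of $\C^c$ of complex dimension $c-1$, so
$\kappa_1=\dots=\kappa_{c-1}=1$. The horizontal projection of $\tau$ has
Jacobian $b$, and takes values in $\C^{c+1}\cap(\C x)^\perp$, a complex space of
dimension $c$ with volume form $\omega^c/c!$. Hence
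$\kappa_1\cdots\kappa_c=b/\Delta_\nu$, and equality holds.
\end{proof}

\begin{cor}\label{cor:short}
If $\mu<1$ and $k$ is even, there is a sharp measure for $g_\mu$.
\end{cor}

\begin{proof}
Since $b^2/\Delta_\nu=\Delta_\nu-2\nu\,\partial_\nu\Delta_\nu$, Proposition
\ref{pro:short} reads
\[
D_\nu\leq\alpha\Delta_\nu-\beta\,\partial_\nu\Delta_\nu,\qquad
\alpha=P+(1-\nu)Q,\quad\beta=2\nu(1-\nu)Q.
\]
Put $h(\nu)=\exp\bigl(-\int_\mu^\nu\alpha/\beta\bigr)$ for $\mu\leq\nu<1$. As
$\alpha(1)>0$ and $\beta$ has a simple zero at 1, we have $h(\nu)\to0$ as
$\nu\to1$. The measure $\m=\int_\mu^1(h/\beta)\,\m_\nu\,d\nu$ is positive, and
its density is
\[
\int_\mu^1\frac{h}{\beta}\,D_\nu\,d\nu
\leq-\int_\mu^1\partial_\nu(h\Delta_\nu)\,d\nu=\Delta_\mu,
\]
with equality along $\Pa(V_0)$.
\end{proof}

\subsection{Long fibers}

Assume now that $\mu>1$ and $k\geq N$. Then $1\leq p\leq N-1$ and
$V_0=\C^{N-p}\oplus\R^p$. At every point of $\Pa(V_0)$ the normal space is
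$n=V_0^\perp$, on which $\omega$ vanishes. If the columns of the complex matrix
$Z$ are a real basis of $W\in\G$, put
\[
\delta(W)=\frac{\det(Z^*Z)}{\det\operatorname{Re}(Z^*Z)}.
\]
This number is independent of the basis and lies in $[0,1]$. We will combine
the measures $\delta^s\,dW$ for $s=0,1,2,\dots$.

To compute their densities we need to let the dimensions vary. Fix $s$, and let
$0\leq r\leq l$. Put $X_l=\R\xi\oplus\C^l$, with $\omega(\xi,\cdot)=0$. Let
$z_i=\zeta_i\xi+y_i$, $1\leq i\leq r$, be independent standard Gaussian vectors
of the real Euclidean space $X_l$, and let $Y$ be the complex $l\times r$
matrix with columns $y_i$. For an $r$-plane $n\subset X_l$ and $j\geq1$, define
\[
G_j(n)=\E\Bigl[\,|\ip{n}{z_1\wedge\dots\wedge z_r}|^j\,\det(Y^*Y)^s\Bigr],
\]
with $G_j=1$ when $r=0$. This function is invariant under $U(l)$ and under
$\xi\mapsto-\xi$.

Take $X_{N-1}=x^\perp$ and $r=p$. The span $\sigma$ of the $z_i$ is uniformly
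distributed and is independent of $|z_1\wedge\dots\wedge z_p|$. Subtracting
$i\zeta_jx$ from each $z_j$ shows that
\[
\det(Y^*Y)=\delta(\R x\oplus\sigma)\,|z_1\wedge\dots\wedge z_p|^2.
\]
So, by \eqref{eq:crofton},
\begin{equation}\label{eq:density}
\text{the density of $\delta^s\,dW$ is a positive constant times $G_1(n)$.}
\end{equation}

The \emph{tilt} of a plane $n\subset X_l$ is the length $b$ of the projection
of $\xi$ to $n$; as before, $a=\sqrt{1-b^2}$. If $r\geq1$ we can write
\begin{equation}\label{eq:split}
n=(b\xi+ae)\wedge n',
\end{equation}
where $n'\subset\C^l$ is an $(r-1)$-plane and $e\in\C^l$ is a unit vector
orthogonal to $n'$. If $0\neq y\in\C^l$ is orthogonal to $n'$, then $n'$ lies
in $\R Jy\oplus(\C y)^\perp\subset\C^l$. This is a copy of $X_{l-1}$, with
$Jy/|y|$ in the role of $\xi$ and with the same form $\omega$. We write $n'_y$
for $n'$ regarded as a plane in that space.

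\begin{prop}\label{pro:reduce}
There is a constant $C>0$, depending only on $r$, such that
\[
G_j(n)=C\,\E\Bigl[\,|b\zeta+a\ip{e}{y}|^j\,|y|^{2s}\,G_{j+1}(n'_y)\Bigr].
\]
Here $\zeta$ is a standard Gaussian variable, and $y$ is an independent
standard Gaussian vector in the real orthogonal complement of $n'$ in $\C^l$.
\end{prop}

\begin{proof}
Let $H$ be the $(r-1)\times r$ matrix of the components of $z_1,\dots,z_r$
along an orthonormal basis of $n'$. Neither the Gaussian measure nor the
integrand defining $G_j$ changes when $(z_1,\dots,z_r)$ is multiplied on the
right by an element of $O(r)$. Apply the linear Blaschke--Petkantschin formula
\cite[Theorem 7.2.1]{SW} to the rows of $H$. It allows us to restrict the
integral to $H=(0\,|\,H')$, if we insert a factor $C|\det H'|$.

Then $z_1=\zeta\xi+y$ with $y\perp n'$, and
\[
|\ip{n}{z_1\wedge\dots\wedge z_r}|=|b\zeta+a\ip{e}{y}|\,|\det H'|,\qquad
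\det(Y^*Y)=|y|^2\det(Y'^*Y'),
\]
where the columns of $Y'$ are the projections of $y_2,\dots,y_r$ to
$(\C y)^\perp$. Both $H'$ and $Y'$ depend only on the projections of
$y_2,\dots,y_r$ to $\R Jy\oplus(\C y)^\perp$. Integrating
$|\det H'|^{j+1}\det(Y'^*Y')^s$ over these gives $G_{j+1}(n'_y)$.
\end{proof}

Say that $n$ has \emph{type} $q$ if it is an orthogonal sum $E\oplus R$, where
$E\subset\C^l$ is a complex subspace of complex dimension $q$ and $\omega$
vanishes on $R$. If $R\neq0$, we can arrange in \eqref{eq:split} that
$n'=E\oplus R'$ with $R'\subset R$, and that $e$ is orthogonal to the complex
span of $n'$; when $a=0$ this uses $r\leq l$. It follows that $r$-planes with
the same type and tilt are congruent under $U(l)$.

\begin{prop}\label{pro:type}
Fix $r\leq l$ and $j$.
\begin{enumerate}
\item On planes of a given type, $G_j$ is a nonincreasing function of the tilt.
\item On planes of tilt zero, $G_j$ is a nonincreasing function of the type.
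\end{enumerate}
\end{prop}

\begin{proof}
We use the following fact. Let $(\zeta,t)$ be a standard Gaussian pair. Let
$w(\zeta,t)\geq0$ be even in each variable, and nondecreasing in $|t|$ along
each circle centered at the origin. Then
\begin{equation}\label{eq:arcs}
\E\bigl[\,|b\zeta+at|^j\,w(\zeta,t)\bigr]\text{ is nonincreasing in }b.
\end{equation}
Indeed, on each circle both factors are positive superpositions of indicator
functions of arcs in $\R/\pi\Z$, centered at the angles $\arcsin b$ and $0$
respectively. The overlap of two arcs does not grow as their centers move
apart.

We prove (1) for all $l$ and $j$ by induction on $\dim R$. If $R=0$, the tilt
is zero and there is nothing to prove. Otherwise take $n'=E\oplus R'$ and $e$ as
above, and keep them fixed as $b$ varies. For $y\perp n'$, the plane $n'_y$ has
type $q$ and tilt $|y_*|/|y|$, where $y_*$ is the projection of $y$ to $JR'$.
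By induction, the weight
\[
w(y)=|y|^{2s}\,G_{j+1}(n'_y)
\]
is $|y|^{2s}$ times a nonincreasing function of $|y_*|/|y|$. Since
$e\perp JR'$, it is even and nondecreasing in the absolute value of
$t=\ip{e}{y}$ when the other coordinates of $y$ are fixed. Now Proposition
\ref{pro:reduce} and \eqref{eq:arcs} give (1).

For (2), suppose that $R'$ contains a unit vector $f$. The planes $e\wedge n'$
and $Jf\wedge n'$ have tilt zero, and types $q$ and $q+1$. By Proposition
\ref{pro:reduce}, their values of $G_j$ are $C\,\E[|\ip{e}{y}|^jw(y)]$ and
$C\,\E[|\ip{Jf}{y}|^jw(y)]$. Along a circle in the coordinates
$(\ip{Jf}{y},\ip{e}{y})$, the length $|y|$ is constant and $|y_*|$ decreases as
$|\ip{e}{y}|$ increases. So \eqref{eq:arcs} applies to these two coordinates,
and the second value is at most the first.
\end{proof}

Most planes have no type, but $G_2$ is determined by those that do. Let
$S_{l,r}>0$ be the value of $G_2$ on the $r$-planes in $X_l$ of type 0 and
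tilt zero.

\begin{prop}\label{pro:second}
Let $r\leq l$.
\begin{enumerate}
\item $G_2(n)\leq S_{l,r}$ for every $r$-plane $n\subset X_l$.
\item If $n'\subset\C^l$ is an $(r-1)$-plane, there is a quadratic form $\Q$ on
its orthogonal complement in $\C^l$ such that $G_2(n'_y)=\Q(y)$ for all unit
vectors $y\perp n'$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $G_2$ extends to an invariant quadratic form on $\Lambda^rX_l$.
The symmetry $\xi\mapsto-\xi$ gives, in the notation of \eqref{eq:split},
\begin{equation}\label{eq:G2}
G_2(n)=a^2\,G_2(e\wedge n')+b^2\,G_2(\xi\wedge n').
\end{equation}
Since $r\leq l$, an $r$-plane $\Pi\subset\C^l$ has the normal form
\cite{Tasaki}
\[
\Pi=\bigwedge_{i=1}^{\lfloor r/2\rfloor}
e_i\wedge(\cos\phi_i\,Je_i+\sin\phi_i\,f_i),
\]
with one more factor $e_0$ if $r$ is odd, where the $e_i$ and $f_i$ are
orthonormal for the Hermitian product. Expand it into planes $\Pi_I$, choosing
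$Je_i$ for $i\in I$ and $f_i$ for $i\notin I$. The plane $\Pi_I$ has type
$|I|$. The unitary maps which change the sign of one $f_i$ show that distinct
$\Pi_I$ are orthogonal for $G_2$. Hence
\[
G_2(\Pi)=\sum_I\;\prod_{i\in I}\cos^2\phi_i\prod_{i\notin I}\sin^2\phi_i\;
G_2(\Pi_I).
\]
The same formula holds for $\xi\wedge n'$, with the angles of $n'$. So $G_2(n)$
is a convex combination of values of $G_2$ on planes which have a type, and (1)
follows from Proposition \ref{pro:type}.

The formula also shows that $G_2(\Pi)$ is symmetric in the $\cos^2\phi_i$ and
affine in each of them. It is therefore a linear combination of their
elementary symmetric functions, which are multiples of the squared norms
$|\omega^q\lrcorner\Pi|^2$ of the contractions with powers of $\omega$.
Likewise $G_2(\xi\wedge n')$ is a combination of the
$|\omega^q\lrcorner n'|^2$. Since
\[
|\omega^q\lrcorner n|^2=a^2|\omega^q\lrcorner(e\wedge n')|^2
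+b^2|\omega^q\lrcorner n'|^2,\qquad
|\xi\lrcorner\,\omega^q\lrcorner n|^2=b^2|\omega^q\lrcorner n'|^2,
\]
equation \eqref{eq:G2} becomes
\[
G_2(n)=\sum_q\alpha_q|\omega^q\lrcorner n|^2
+\beta_q|\xi\lrcorner\,\omega^q\lrcorner n|^2,
\]
with constants depending only on $l$, $r$ and $s$. Apply this, with $l-1$ and
$r-1$ in place of $l$ and $r$, to $n'_y$. The multivectors
$\omega^q\lrcorner n'$ do not depend on $y$, and $\xi$ is replaced by $Jy$. The
result is a constant plus a quadratic form in $y$, which proves (2).
\end{proof}

With this we can compare the densities at different planes.

\begin{prop}\label{pro:compare}
Among the $r$-planes in $X_l$ of a given tilt, where $r\leq l$, the function
$G_1$ is largest on the planes of type $0$.
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Write $n$ as in
\eqref{eq:split}, and let $\Q$ be the form of Proposition \ref{pro:second}. It
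is defined on a space of dimension $m=2l-r+1\geq2$. Put
$\theta=\ip{e}{y}/|y|$. The average of $\Q(y/|y|)$ over the orthogonal maps
which fix $e$ is
\begin{equation}\label{eq:average}
\theta^2\Q(e)+(1-\theta^2)\,\frac{\tr\Q-\Q(e)}{m-1}
=\frac{1-\theta^2}{m-1}\,\tr\Q+\frac{m\theta^2-1}{m-1}\,\Q(e).
\end{equation}
So Proposition \ref{pro:reduce} gives
\begin{equation}\label{eq:AB}
G_1(n)=A(b)\tr\Q+B(b)\,\Q(e),
\end{equation}
where $A$ and $B$ do not depend on $n'$ or $e$. Clearly $A>0$. The conditional
expectation of $|b\zeta+a\ip{e}{y}|\,|y|^{2s}$ given $\theta$ is a
nondecreasing function of $\theta^2$, and $\E(m\theta^2-1)=0$. Hence $B\geq0$,
and $B(1)=0$. It is enough to show that planes of type 0 maximize both $\Q(e)$
and $\tr\Q$.

By Proposition \ref{pro:second}, $\Q(e)=G_2(n'_e)\leq S_{l-1,r-1}$. If $n$ has
type 0 and $e$ is orthogonal to the complex span of $n'$, then $n'_e$ has type
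0 and tilt zero, so equality holds.

For the trace, \eqref{eq:AB} gives $A(1)\tr\Q=G_1(\xi\wedge n')$. In the
expectation defining $G_1(\xi\wedge n')$, the row $(\zeta_1,\dots,\zeta_r)$ is
independent of $Y$, and the law of $Y$ is invariant under $O(r)$. So we may
rotate this row to $(|\zeta|,0,\dots,0)$. The pairing becomes
$|\zeta|\ip{n'}{y_2\wedge\dots\wedge y_r}$, and $y_1$ enters only through its
distance to the complex span of $y_2,\dots,y_r$. The law of that distance does
not depend on $y_2,\dots,y_r$. Thus $\tr\Q$ is a fixed positive multiple of
$G_1(n')$, where $n'$ is regarded as an $(r-1)$-plane of tilt zero in $X_l$. By
induction, this is largest when $n'$ has type 0.
\end{proof}

It remains to choose the combination. The differential equation in Corollary
\ref{cor:short} is now replaced by a recursion.

\begin{cor}\label{cor:long}
If $\mu>1$ and $k\geq N$, there is a sharp measure for $g_\mu$.
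\end{cor}

\begin{proof}
Take $l=N-1$ and $r=p$, so that $m=k$. For a plane of type 0 we have seen that
$0\leq\Q\leq\Q(e)$ on unit vectors. So the average \eqref{eq:average} equals
$\Q(e)\bigl(1-\gamma_s(1-\theta^2)\bigr)$ for a number $\gamma_s\in[0,1]$
independent of $b$. For $s=0$ the function $G_2$ is constant, so $\gamma_0=0$.
By \eqref{eq:density} and Propositions \ref{pro:reduce} and \ref{pro:compare},
a positive multiple $\m_s$ of $\delta^s\,dW$ has density at most
\[
\Phi_s(b):=\E\Bigl[\,|b\zeta+ay_1|\,|y|^{2s}
\bigl(1-\gamma_s(1-\theta^2)\bigr)\Bigr],
\]
where now $y=(y_1,\dots,y_k)$ is a standard Gaussian vector in $\R^k$ and
$\theta=y_1/|y|$. Equality holds when $n$ has type 0, and hence along
$\Pa(V_0)$.

Let $L_s(b)=\E\bigl[\,|b\zeta+ay_1|\,|y|^{2s}\bigr]$, with $y$ a standard
Gaussian vector in $\R^{k+2}$. For chi-squared variables and a polynomial $f$,
\[
\E\bigl[\chi^2_{k-1}f(\chi^2_{k-1})\bigr]=(k-1)\,\E f(\chi^2_{k+1}),\qquad
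\E f(\chi^2_{k-1})=\E f(\chi^2_{k+1})-2\,\E f'(\chi^2_{k+1}).
\]
Applying these to $|y|^2-y_1^2$, we find that $\Phi_0=L_0$ and
\[
\Phi_s=L_s-d_sL_{s-1},\qquad d_s:=2s+(k-1)\gamma_s\qquad(s\geq1).
\]
Put $\epsilon=1-1/\mu$ and $t_s=(\epsilon/2)^s/s!$. Multiplying the Gaussian
weight by $e^{\epsilon|y|^2/2}$ stretches $y$ by $\sqrt\mu$, so
\begin{equation}\label{eq:generating}
\sum_{s\geq0}t_sL_s=\mu^{k/2+1}\,\E\,|b\zeta+a\sqrt\mu\,y_1|
=\mu^{k/2+1}\sqrt{2/\pi}\;\Delta_\mu.
\end{equation}
Define
\[
u_s=\sum_{j\geq s}t_j\,d_{s+1}d_{s+2}\cdots d_j,
\]
the product being empty for $j=s$. Since $0<d_i\leq2(i+k)$,
\[
0<u_s\leq t_s\sum_{i\geq0}\binom{i+k}{k}\epsilon^i=\mu^{k+1}t_s.
\]
Also $u_s-d_{s+1}u_{s+1}=t_s$. Therefore
\[
\sum_{s=0}^{j}u_s\Phi_s=\sum_{s=0}^{j-1}t_sL_s+u_jL_j.
\]
The last term tends to zero, because the series \eqref{eq:generating}
converges. So the measure $\mu^{-k/2-1}\sqrt{\pi/2}\,\sum_su_s\m_s$ has density
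at most $\Delta_\mu$, with equality along $\Pa(V_0)$. It is absolutely
continuous with respect to $dW$, and its term with $s=0$ is a positive multiple
of $dW$. Hence it is sharp.
\end{proof}

All the cases are now covered, and we can state the main result.

\begin{thm}\label{thm:main}
Let $N\geq2$, $1\leq k\leq2N-2$, and $\mu>0$ with $\mu\neq1$. Let $c$ and $V_0$
be as in \eqref{eq:V0}. Every cycle $T$ in the nonzero class of
$H_k(\R\Pa^{2N-1};\Z/2\Z)$ has $g_\mu$-mass at least
\[
\V_\mu(\Pa(V_0))
=v_k\;{}_2F_1\Bigl(-\frac12,\,c\,;\frac{k+1}{2};\,1-\mu\Bigr).
\]
Equality holds if and only if $T=\Pa(UV_0)$ for some $U\in U(N)$.
\end{thm}

\begin{proof}
A sharp measure is provided by Remark \ref{rem:pure}, Corollary
\ref{cor:short} or Corollary \ref{cor:long}. Apply Proposition \ref{pro:sharp}.
The value of the volume is computed in \cite{W}: at a point $x$ of $\Pa(V_0)$,
the number $a$ is the length of the component of $x$ in $\C^c$, so $a^2$ has a
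beta distribution with parameters $c$ and $(k+1)/2-c$ (a point mass if one of
them vanishes), and the mean of $\sqrt{1+(\mu-1)a^2}$ is Euler's integral for
${}_2F_1$.
\end{proof}

In the limit of an infinite stretch, the volume becomes the analogue of the
twisting functional of \cite{BG,CJ}. It vanishes on $\Pa(\R^{k+1})$ when
$k\leq N-1$, and we obtain its least value in all other dimensions.

\begin{cor}
If $N\leq k\leq2N-2$ and $c=k+1-N$, then every cycle $T$ in the nonzero class
satisfies
\[
\int_Ta\,d\Ha^k\geq v_k\,
\frac{\Gamma(c+\frac12)\,\Gamma(\frac{k+1}{2})}{\Gamma(c)\,\Gamma(\frac k2+1)},
\]
and $\Pa(\C^c\oplus\R^{k+1-2c})$ attains equality.
\end{cor}

\begin{proof}
Divide the inequality of Theorem \ref{thm:main} by $\sqrt\mu$, and let
$\mu\to\infty$.
\end{proof}

\begin{rem}
A rectifiable section of $M\to\C\Pa^{N-1}$ in the sense of \cite{CJ} projects
to the fundamental class of the base, so it is nonzero mod 2. The case
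$k=2N-2$ of Theorem \ref{thm:main} therefore shows that, for every length of
the fibers, the sections of least mass are the real projective hyperplanes.
Also, for odd $k$ the space $\Pa(V_0)$ is orientable, and reduction mod 2 does
not increase mass. So the least mass in the nonzero class of $H_k(M;\Z)$ is the
same as in the theorem.
\end{rem}

\begin{rem}
The inequality \eqref{eq:chain} holds for any rectifiable set which meets every
$\Pa(W)$. By the Borsuk--Ulam theorem, it follows that the zero set of a smooth
odd map $S^{2N-1}\to\R^p$ with regular value $0$ has Berger volume at least
$2\V_\mu(\Pa(V_0))$. One can ask the same questions for the metrics obtained by
rescaling the fibers of the quaternionic and octonionic Hopf maps. There the
volume element depends on several tilts, and we make no claim about those
cases.
\end{rem}

\end{document}
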